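\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ka}{\mathcal{K}^{\alpha}}
\newcommand{\Kz}{\mathcal{K}^{\alpha_0}}
\newcommand{\vf}{\varphi}
\newcommand{\wvf}{\widetilde\varphi}
\newcommand{\wpsi}{\widetilde\psi}
\newcommand{\la}{\lambda_\alpha}
\newcommand{\dn}{\,d\sigma}

\title[Euler polygons for the Boltzmann equation]
{Euler polygons and infinite energy solutions of the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Cannone and Karch
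[Comm. Pure Appl. Math. {\bf 63} (2010), 747--778] on the existence,
uniqueness, stability and large time behavior of infinite energy solutions of
the homogeneous Boltzmann equation for Maxwellian molecules without cut-off.
The solution is the limit of explicit Euler polygons in which the collision
kernel is truncated at a height inversely proportional to the time step.
One comparison inequality gives both the convergence of the polygons and the
stability of arbitrary solutions. No cut-off equation is solved and no
compactness is used. The proof works under the weaker angular condition of
Morimoto.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A spatially homogeneous gas of Maxwellian molecules is governed by the
Boltzmann equation
\begin{equation}\label{eq}
\partial_t f(v,t)=\int_{\RR}\int_{S^2}
\B\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)
\big(f(v',t)f(v'_*,t)-f(v,t)f(v_*,t)\big)\dn\,dv_*,
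\end{equation}
where $v'$ and $v'_*$ are the two vectors
$\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. The kernel $\B$ is a nonnegative
measurable function on $(-1,1)$. In the physical case it behaves like
$(1-s)^{-5/4}$ near $s=1$, so it is not integrable. By Bobylev's formula
\cite{B}, the Fourier transform $\vf(\xi,t)=\int e^{-iv\cdot\xi}f(v,t)\,dv$
solves
\begin{align}
\partial_t\vf(\xi,t)&=\int_{S^2}\B\Big(\frac{\xi\cdot\sigma}{|\xi|}\Big)
\big(\vf(\xi^+,t)\vf(\xi^-,t)-\vf(\xi,t)\vf(0,t)\big)\dn,\label{Feq}\\
\vf(\xi,0)&=\vf_0(\xi),\label{Fini}
\end{align}
where $\xi^\pm=\frac12(\xi\pm|\xi|\sigma)$.

Toscani and Villani \cite{TV} used a Fourier metric from \cite{GTW} to prove
the uniqueness of finite energy solutions. Cannone and Karch \cite{CK} solved
problem \eqref{Feq}--\eqref{Fini} in spaces $\Ka$ which admit infinite energy,
and proved convergence to the self-similar solutions of Bobylev and Cercignani
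\cite{BC}. Morimoto \cite{Mo} weakened their assumption on $\B$.

The proofs known to us follow the scheme of \cite{CK}; see
\cite{Mo,MWY1,MWY2}, and \cite{TW} for a recent use of it. First, the equation
with a bounded kernel is solved, by a fixed point argument and continuation in
time or by Wild's series, and a stability estimate is proved for it. Next, the
cut-off is removed by means of equicontinuity in $\xi$ and $t$ and the
Arzel\`a--Ascoli theorem. This yields stability only for limits of cut-off
solutions, so uniqueness calls for a third argument, in which the kernel is
split into two parts as in \cite{TV}.

Here these three stages are replaced by one. If the kernel is truncated at the
height $1/(4\pi h)$, then the explicit Euler step of length $h$ is a convex
combination of characteristic functions. Its Lipschitz constant is at most
$1+\la h$, with $\la$ independent of $h$, and it differs by $o(h)$ from the
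Euler step of the \emph{singular} equation. These facts allow us to compare any
two exact or approximate solutions of the singular equation directly.

The underlying method, Euler polygons for an equation with a one-sided
Lipschitz condition on a closed subset of a Banach space, is classical; see
Martin \cite{Ma}. It was applied to hard potentials with cut-off by Bressan and
by Alonso and Gamba, see \cite{AG}. For other uses of time discretization in
this field, see \cite{T,MW,AB}. Our observation is that the method applies in
$\Ka$ to nonintegrable kernels, with explicit polygons. No result of the papers
quoted above is assumed in the proofs.

\section{Main results}

For $\alpha\ge0$, $R\in(0,\infty]$ and $g:\RR\to\mathbb{C}$, put
\[
\|g\|_{\alpha,R}=\sup_{0<|\xi|\le R}\frac{|g(\xi)|}{|\xi|^\alpha},
\qquad \|g\|_\alpha=\|g\|_{\alpha,\infty}.
\]
Let $X^\alpha$ be the Banach space of all $g$ with $g(0)=0$ and
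$\|g\|_\alpha<\infty$. A characteristic function is the Fourier transform of a
probability measure on $\RR$. As in \cite{CK}, for $\alpha\in[0,2]$ we denote
by $\Ka$ the set of characteristic functions $\vf$ with $\vf-1\in X^\alpha$,
equipped with the distance $\|\vf-\wvf\|_\alpha$.

Given $\xi\ne0$ and $\sigma\in S^2$, we always write
\[
s=\frac{\xi\cdot\sigma}{|\xi|},\qquad a_\pm=\frac{1\pm s}{2},\qquad
z=a_+^{\alpha/2}+a_-^{\alpha/2}-1 .
\]
Then $|\xi^\pm|^2=a_\pm|\xi|^2$, and
$\int_{S^2}g(s)\dn=2\pi\int_{-1}^1g(s)\,ds$ does not depend on $\xi$.
Our assumption on the kernel is
\begin{equation}\label{A}
(1-s^2)^{\alpha_0/2}\B(s)\in L^1(-1,1)
\quad\text{for some}\quad\alpha_0\in[0,2].
\end{equation}
Since $a_\pm^{\alpha/2}\ge a_\pm$ and
$(1-a_+^{\alpha/2})(1-a_-^{\alpha/2})\ge0$, we have
$0\le z\le(a_+a_-)^{\alpha/2}\le1$. Hence the constant
\begin{equation}\label{la}
\la=\int_{S^2}\B(s)\,z\dn
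=\int_{S^2}\B(s)\Big(\frac{|\xi^+|^\alpha+|\xi^-|^\alpha}{|\xi|^\alpha}-1\Big)\dn
\end{equation}
is finite and nonnegative for $\alpha\in[\alpha_0,2]$.

Let $\langle\,\cdot\,\rangle_s$ denote the mean over the circle of those
$\sigma\in S^2$ which have a given value of $s$. We integrate over these
circles first, so that the right-hand side of \eqref{Feq} is
\begin{equation}\label{Q}
\Q\vf(\xi)=2\pi\int_{-1}^1\B(s)
\big\langle\vf(\xi^+)\vf(\xi^-)-\vf(\xi)\big\rangle_s\,ds,
\qquad \Q\vf(0)=0 .
\end{equation}
By a solution we mean a classical one: for every $\xi$, the function
$\vf(\xi,\cdot)$ is differentiable on $(0,\infty)$ and $\partial_t\vf=\Q\vf$.

\begin{rmk}
Condition \eqref{A} is the one introduced in \cite{Mo}. In \cite{CK} it is
assumed that
\begin{equation}\label{ACK}
(1-s^2)^{\alpha_0/4}\B(s)\in L^1(-1,1),
\end{equation}
which implies \eqref{A}. Under \eqref{ACK}, the integral in \eqref{Feq}
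converges absolutely (Remark~\ref{rem:abs}), so the order of integration does
not matter. The statements below therefore contain the main results of
\cite{CK}. For the physical kernel, \eqref{A} means $\alpha_0>1/2$, while
\eqref{ACK} means $\alpha_0>1$.
\end{rmk}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Let $\B$ satisfy \eqref{A}, let $\alpha\in[\alpha_0,2]$, and let
$\vf_0\in\Ka$. Then problem \eqref{Feq}--\eqref{Fini} has a solution
$\vf\in C([0,\infty),\Ka)$. It belongs to $C([0,\infty),\Kz)$ and is the only
solution in that space.
\end{theorem}

\begin{theorem}[Stability]\label{thm:stab}
Let $\B$ satisfy \eqref{A} and let $\alpha\in[\alpha_0,2]$. Any two solutions
$\vf,\wvf\in C([0,\infty),\Ka)$, with initial data $\vf_0,\wvf_0$, satisfy
\begin{equation}\label{stab}
\|\vf(t)-\wvf(t)\|_{\alpha,R}\le e^{\la t}\|\vf_0-\wvf_0\|_{\alpha,R}
\quad\text{for all } t\ge0,\ R\in(0,\infty].
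\end{equation}
\end{theorem}

Both theorems come from the comparison inequality of Lemma~\ref{lem:comp}. The
proof also represents the solution by the product formula \eqref{product}.

To describe the large time behavior, suppose that $0<\alpha<2$ and exclude the
trivial case $\B=0$ a.e., so that $\la>0$. Put $\mu_\alpha=\la/\alpha$. If
$\vf$ is the solution with the initial datum $\psi_0\in\Ka$, we pass to
self-similar variables by setting
\begin{equation}\label{S}
S_t\psi_0(\xi)=\vf(\xi e^{-\mu_\alpha t},t).
\end{equation}
Since $\Q$ commutes with dilations, $\psi(t)=S_t\psi_0$ is the solution of the
rescaled equation $\partial_t\psi+\mu_\alpha\xi\cdot\nabla\psi=\Q\psi$, whose
left-hand side is the derivative along the curves
$t\mapsto\xi e^{\mu_\alpha t}$.

\begin{theorem}[Large time asymptotics]\label{thm:asymp}
Let a nontrivial kernel $\B$ satisfy \eqref{A}, and let
$\alpha\in[\alpha_0,2)$, $\alpha>0$. If $\psi_0,\wpsi_0\in\Ka$ and
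$\psi_0(\xi)-\wpsi_0(\xi)=o(|\xi|^\alpha)$ as $\xi\to0$, then
\[
\lim_{t\to\infty}\|S_t\psi_0-S_t\wpsi_0\|_\alpha=0 .
\]
\end{theorem}

\begin{corollary}[Self-similar asymptotics]\label{cor:self}
Let $\B$ and $\alpha$ be as in Theorem~\ref{thm:asymp}, and let $K\le0$. There
is exactly one $\Phi_{\alpha,K}\in\Ka$ such that
$\Phi_{\alpha,K}(\xi e^{\mu_\alpha t})$ solves \eqref{Feq} and
$\Phi_{\alpha,K}(\xi)=1+K|\xi|^\alpha+o(|\xi|^\alpha)$ as $\xi\to0$. For every
$\psi_0\in\Ka$ with the same expansion at the origin,
\[
\lim_{t\to\infty}\|S_t\psi_0-\Phi_{\alpha,K}\|_\alpha=0 .
\]
\end{corollary}

By uniqueness, $\Phi_{\alpha,0}=1$, and for $K<0$ the function
$\Phi_{\alpha,K}$ is the profile constructed by a series expansion in
\cite{BC}.

\section{Characteristic functions}

The set $\Ka$ is convex, and $\Ka\subset\Kz$ for $\alpha\ge\alpha_0$ because
$|\vf|\le1$. It is also complete. Indeed, a Cauchy sequence converges in
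$1+X^\alpha$, hence locally uniformly, and by L\'evy's continuity theorem a
locally uniform limit of characteristic functions is a characteristic function.

In this section, $\vf\in\Ka$, $M=\|\vf-1\|_\alpha$, and $V,W$ are independent
random vectors with $\E e^{-ix\cdot V}=\E e^{-ix\cdot W}=\vf(x)$. Up to
constants, the first estimate below is the key inequality of \cite{CK}, and the
second is a form of \cite[Lemma~2.2]{Mo}. The idea of using the symmetry of the
circle is Morimoto's; we apply it to both factors at once.

\begin{lemma}\label{lem:cov}
For all $x,y,\xi\in\RR\setminus\{0\}$ and $s\in(-1,1)$,
\begin{align}
|\vf(x+y)-\vf(x)\vf(y)|&\le2M|x|^{\alpha/2}|y|^{\alpha/2},\label{cov}\\
\big|\big\langle\vf(\xi^+)\vf(\xi^-)-\vf(\xi)\big\rangle_s\big|
&\le4M(a_+a_-)^{\alpha/2}|\xi|^\alpha.\label{circle}
\end{align}
\end{lemma}

\begin{proof}
The variance of $e^{-ix\cdot V}$ is
\begin{equation}\label{var}
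1-|\vf(x)|^2\le2\big(1-|\vf(x)|\big)\le2M|x|^\alpha .
\end{equation}
Hence \eqref{cov} follows from the Cauchy--Schwarz inequality applied to
\[
\vf(x+y)-\vf(x)\vf(y)
=\E\big[(e^{-ix\cdot V}-\vf(x))(e^{-iy\cdot V}-\vf(y))\big].
\]

Next, $\xi^\pm=a_\pm\xi\pm\eta$, where $\eta=\frac12(|\xi|\sigma-s\xi)$. For
fixed $s$, the vector $\eta$ runs over a circle with center $0$ and radius
$(a_+a_-)^{1/2}|\xi|$. When we average
\[
\vf(\xi^+)\vf(\xi^-)-\vf(a_+\xi)\vf(a_-\xi)
=\E\big[e^{-i\xi\cdot(a_+V+a_-W)}\big(e^{-i\eta\cdot(V-W)}-1\big)\big]
\]
over this circle, the odd term $\sin(\eta\cdot(V-W))$ disappears. By
\eqref{var}, the modulus of the average is therefore at most
\[
\big\langle\E\big[1-\cos(\eta\cdot(V-W))\big]\big\rangle_s
=\big\langle1-|\vf(\eta)|^2\big\rangle_s
\le2M(a_+a_-)^{\alpha/2}|\xi|^\alpha .
\]
Adding \eqref{cov} with $x=a_+\xi$ and $y=a_-\xi$, we obtain \eqref{circle}.
\end{proof}

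\begin{rmk}\label{rem:abs}
Taking $x=\xi^+$ and $y=\xi^-$ in \eqref{cov} gives
\[
|\vf(\xi^+)\vf(\xi^-)-\vf(\xi)|\le2M(a_+a_-)^{\alpha/4}|\xi|^\alpha .
\]
Thus the integral in \eqref{Feq} converges absolutely under \eqref{ACK}. A
reader interested only in that case may use this bound instead of
\eqref{circle}, and replace $\alpha/2$ by $\alpha/4$ in \eqref{beta} below.
\end{rmk}

We also need the positivity of the gain term, which is contained in Bobylev's
formula~\cite{B}. We recall the standard argument.

\begin{lemma}\label{lem:gain}
If $b\ge0$ is bounded and measurable, then
$\int_{S^2}b(s)\vf(\xi^+)\vf(\xi^-)\dn$ is the Fourier transform of a
nonnegative measure of mass $\int_{S^2}b(s)\dn$.
\end{lemma}

\begin{proof}
Write $V=U+\rho\omega$ and $W=U-\rho\omega$, with $\rho\ge0$ and
$\omega\in S^2$ (a fixed vector if $\rho=0$). The integral equals
\[
\E\int_{S^2}b\Big(\frac{\xi\cdot\sigma}{|\xi|}\Big)
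e^{-i\xi\cdot U-i\rho|\xi|\,\omega\cdot\sigma}\dn
=\E\int_{S^2}b(\omega\cdot\sigma)\,e^{-i\xi\cdot(U+\rho\sigma)}\dn,
\]
where we applied to $\sigma$ a reflection exchanging $\xi/|\xi|$ and $\omega$.
The right-hand side has the required form.
\end{proof}

\section{The Euler step}

From now on, $\B$ satisfies \eqref{A} and $\alpha\in[\alpha_0,2]$. For $h>0$,
let $\Q_h$ be the operator \eqref{Q} with the kernel
\[
\B_h=\min\Big\{\B,\frac1{4\pi h}\Big\},
\qquad\text{so that}\qquad
\gamma_h=\int_{S^2}\B_h(s)\dn\le\frac1h .
\]
The Euler step $P_h\vf=\vf+h\Q_h\vf$ is given by
\begin{equation}\label{P}
P_h\vf(\xi)=(1-h\gamma_h)\vf(\xi)+h\int_{S^2}\B_h(s)\vf(\xi^+)\vf(\xi^-)\dn .
\end{equation}
We also put
\begin{equation}\label{beta}
\beta=4\int_{S^2}(a_+a_-)^{\alpha/2}\B(s)\dn,\qquad
\varepsilon_h=4\int_{S^2}(a_+a_-)^{\alpha/2}(\B-\B_h)(s)\dn .
\end{equation}
By \eqref{A} and dominated convergence, $\beta<\infty$ and $\varepsilon_h\to0$
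as $h\to0$.

\begin{lemma}\label{lem:step}
The operator $P_h$ maps $\Ka$ into itself, and $P_h1=1$. For all
$\vf,\wvf\in\Ka$ and $R\in(0,\infty]$,
\begin{gather}
\|P_h\vf-P_h\wvf\|_{\alpha,R}\le(1+\la h)\|\vf-\wvf\|_{\alpha,R},\label{lip}\\
\max\{\|\Q\vf\|_\alpha,\|\Q_h\vf\|_\alpha\}\le\beta\|\vf-1\|_\alpha,\qquad
\|\Q\vf-\Q_h\vf\|_\alpha\le\varepsilon_h\|\vf-1\|_\alpha.\label{cons}
\end{gather}
Moreover, $\Q:\Ka\to X^\alpha$ is uniformly continuous on bounded sets.
\end{lemma}

\begin{proof}
Since $1-h\gamma_h\ge0$, formula \eqref{P} and Lemma~\ref{lem:gain} show that
$P_h\vf$ is a characteristic function. Let $d=\|\vf-\wvf\|_{\alpha,R}$ and
$0<|\xi|\le R$. As $|\vf|,|\wvf|\le1$ and $|\xi^\pm|\le R$, we have
\[
|\vf(\xi^+)\vf(\xi^-)-\wvf(\xi^+)\wvf(\xi^-)|
\le d\,(|\xi^+|^\alpha+|\xi^-|^\alpha)=d\,|\xi|^\alpha(1+z).
\]
Consequently,
\[
|P_h\vf(\xi)-P_h\wvf(\xi)|
\le d\,|\xi|^\alpha\Big(1+h\int_{S^2}\B_h(s)\,z\dn\Big)
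\le d\,|\xi|^\alpha(1+\la h).
\]
This is \eqref{lip}. Clearly $P_h1=1$, so the choice $\wvf=1$ gives
$P_h\vf\in\Ka$. To get \eqref{cons}, integrate \eqref{circle} against $\B$,
$\B_h$ and $\B-\B_h$. Finally, on bounded sets $\Q$ is the uniform limit of the
Lipschitz maps $\Q_h=(P_h-I)/h$, so it is uniformly continuous there.
\end{proof}

\section{Existence, uniqueness, and stability of solutions}

\subsection{Comparison of approximate solutions}
A prime denotes the right derivative in $t$, taken in the norm of $X^\alpha$.

\begin{lemma}\label{lem:comp}
Let $u,w:[0,T]\to\Ka$ be continuous, and right differentiable on $[0,T)$. Let
$R\in(0,\infty]$ and suppose that
\[
\|u'-\Q u\|_{\alpha,R}+\|w'-\Q w\|_{\alpha,R}\le\delta
\quad\text{on } [0,T).
\]
Then, for $0\le t\le T$,
\[
\|u(t)-w(t)\|_{\alpha,R}
\le e^{\la t}\big(\|u(0)-w(0)\|_{\alpha,R}+\delta t\big).
\]
\end{lemma}

\begin{proof}
Fix $t<T$ and let $h\to0^+$. By \eqref{cons},
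$P_hu(t)=u(t)+h\Q u(t)+o(h)$ in the norm $\|\cdot\|_\alpha$. Hence
\[
u(t+h)=P_hu(t)+h\big(u'(t)-\Q u(t)\big)+o(h),
\]
and likewise for $w$. By \eqref{lip}, the function
$d(t)=\|u(t)-w(t)\|_{\alpha,R}$ satisfies
\[
d(t+h)\le(1+\la h)\,d(t)+\delta h+o(h).
\]
Thus the continuous function $e^{-\la t}d(t)-\delta t$ has a nonpositive upper
right derivative at every point of $[0,T)$, and so it is nonincreasing.
\end{proof}

\subsection{Construction of solutions}

\begin{proof}[Proof of Theorem \ref{thm:exist}: existence]
For $0<h\le1$, let $u_h$ be the polygon which passes through
$\vf_n=P_h^n\vf_0$ at time $nh$:
\[
u_h(t)=\vf_n+(t-nh)\Q_h\vf_n\quad\text{for } nh\le t<(n+1)h,\quad
n=0,1,2,\dots
\]
Fix $T>0$ and put $M=e^{\la(T+1)}\|\vf_0-1\|_\alpha$. By \eqref{lip}, we have
$\|\vf_n-1\|_\alpha\le e^{\la nh}\|\vf_0-1\|_\alpha$. Hence, for $t\le T$, the
polygons stay in the closed convex set $\{\vf\in\Ka:\|\vf-1\|_\alpha\le M\}$.
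Let $m$ be the modulus of continuity of $\Q$ on this set. Since
$u_h'(t)=\Q_h\vf_n$ and $\|u_h(t)-\vf_n\|_\alpha\le\beta Mh$, estimate
\eqref{cons} gives, for $t\le T$,
\[
\|u_h'(t)-\Q u_h(t)\|_\alpha\le\delta_h:=\varepsilon_hM+m(\beta Mh),
\]
and $\delta_h\to0$ as $h\to0$. By Lemma~\ref{lem:comp},
\[
\sup_{t\le T}\|u_h(t)-u_k(t)\|_\alpha\le Te^{\la T}(\delta_h+\delta_k).
\]
As $\Ka$ is complete and $T$ is arbitrary, $u_h$ converges, locally uniformly
in $t$, to some $\vf\in C([0,\infty),\Ka)$. Letting $h\to0$ in
$\|u_h(t)-\vf_0-\int_0^t\Q u_h(\tau)\,d\tau\|_\alpha\le T\delta_h$, and using
the uniform continuity of $\Q$, we obtain
\begin{equation}\label{int}
\vf(t)=\vf_0+\int_0^t\Q\vf(\tau)\,d\tau .
\end{equation}
The integrand is continuous, so $\vf$ solves \eqref{Feq}--\eqref{Fini}.
\end{proof}

\begin{rmk}
Taking $h=t/n$, we see that, for every $t>0$,
\begin{equation}\label{product}
\vf(t)=\lim_{n\to\infty}(P_{t/n})^n\vf_0\quad\text{in }\Ka .
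\end{equation}
\end{rmk}

\subsection{Stability and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\vf\in C([0,\infty),\Ka)$ be any solution. By Lemma~\ref{lem:step}, the
map $t\mapsto\Q\vf(t)$ is continuous with values in $X^\alpha$. Integrating
\eqref{Feq} in time for each $\xi$, we get \eqref{int}, so $\vf'=\Q\vf$ in
$X^\alpha$. The same holds for $\wvf$, and \eqref{stab} is
Lemma~\ref{lem:comp} with $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}: uniqueness]
The polygons $u_h$ do not depend on $\alpha$, and $\vf_0\in\Kz$. The
construction with $\alpha_0$ in place of $\alpha$ therefore shows that their
limit belongs to $C([0,\infty),\Kz)$. Uniqueness in this space follows from
\eqref{stab} with $\alpha=\alpha_0$ and $R=\infty$.
\end{proof}

\section{Asymptotic stability and self-similar solutions}

The next argument is the one from \cite{CK}, in a condensed form.

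\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Let $\vf,\wvf$ be the solutions of \eqref{Feq} with the data
$\psi_0,\wpsi_0$. Using \eqref{stab} for $|\xi|\le R$ and $|\vf-\wvf|\le2$ for
$|\xi|>R$, we get
\[
\|S_t\psi_0-S_t\wpsi_0\|_\alpha=e^{-\la t}\|\vf(t)-\wvf(t)\|_\alpha
\le\|\psi_0-\wpsi_0\|_{\alpha,R}+2R^{-\alpha}e^{-\la t}.
\]
Since $\la>0$, it remains to let $t\to\infty$ and then $R\to0$.
\end{proof}

This completes the proofs of the three theorems. In \cite{CK}, the profile in
Corollary~\ref{cor:self} is taken from \cite{BC}. We show that it can also be
obtained from Lemma~\ref{lem:comp}. The idea of finding profiles by contraction
in a Fourier metric of higher order is known; see \cite{BCG} and compare
\cite{CK2}.

\begin{proof}[Proof of Corollary \ref{cor:self}]
If $\Phi\in\Ka$ and $\Phi(\xi e^{\mu_\alpha t})$ solves \eqref{Feq}, then this
solution is locally Lipschitz in $t$ with values in $\Ka$, by \eqref{cons}.
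Hence the profiles are exactly the common fixed points of the maps $S_t$.
Uniqueness and convergence now follow from Theorem~\ref{thm:asymp}, and only
existence remains to be proved.

Let $w(\xi,t)=e^{-r}$, where $r=|K|e^{\la t}|\xi|^\alpha$. This is the
characteristic function of a symmetric stable law, and $w(t)\in\Ka$. The curve
$w$ is differentiable in the norm of $X^\alpha$, because
$|\partial_tw|\le\la r$ and $|\partial_t^2w|\le\la^2r$. By \eqref{la} and
$0\le z\le1$,
\[
0\le\Q w-w'=e^{-r}\int_{S^2}\B(s)\big(e^{-rz}-1+rz\big)\dn\le\tfrac12\la r^2 .
\]
Let $\vf$ be the solution with the datum $w_0=w(0)$. Lemma~\ref{lem:comp} with
$R=|\xi|$ gives $|\vf(\xi,t)-w(\xi,t)|\le C(t)|\xi|^{2\alpha}$. Since
$w(\xi e^{-\mu_\alpha t},t)=w_0(\xi)$, this means that $S_tw_0$ belongs to
\[
Y=\{\psi\text{ a characteristic function}:\ \|\psi-w_0\|_{2\alpha}<\infty\}
\subset\Ka .
\]
By L\'evy's theorem, $Y$ is complete for the distance
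$\|\psi-\wpsi\|_{2\alpha}$. For $\psi,\wpsi\in Y$, inequality \eqref{stab} with
$R=|\xi|e^{-\mu_\alpha t}$ yields
\[
|S_t\psi(\xi)-S_t\wpsi(\xi)|\le e^{\la t}R^{2\alpha}\|\psi-\wpsi\|_{2\alpha}
=e^{-\la t}|\xi|^{2\alpha}\|\psi-\wpsi\|_{2\alpha}.
\]
So each $S_t$, $t>0$, is a strict contraction of $Y$ into itself. By uniqueness
of solutions and invariance under dilations, these maps form a semigroup. Hence
the unique fixed point $\Phi$ of $S_1$ in $Y$ is fixed by all of them. Finally,
$\Phi\in Y$ implies $\Phi(\xi)=1+K|\xi|^\alpha+O(|\xi|^{2\alpha})$.
\end{proof}

\end{document}
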